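# A short proof that Pettis and McShane integrability differ in reflexive spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés, Plebanek and Rodríguez proved that some scalarly null function from $[0,1]$ into a reflexive Banach space is not McShane integrable. We give a short, self-contained proof. The space has an explicit norm, and the function relabels its unit vectors along a Sierpiński graph of full outer measure. Non-integrability follows by choosing the fullest row of an $n\times n$ grid.

## 1. Introduction

Banach spaces are real, and $\lambda$ is Lebesgue measure. A *gauge* is a function $\delta:[0,1]\to(0,\infty)$. A *$\delta$-fine partition* is a finite family $(I_j,t_j)$, where the $I_j$ are non-overlapping closed intervals with union $[0,1]$, the tags $t_j$ lie in $[0,1]$, and $I_j\subset(t_j-\delta(t_j),t_j+\delta(t_j))$. By compactness, such partitions exist for $[0,1]$, and likewise for every closed subinterval (Cousin's lemma).

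A function $f:[0,1]\to X$ is *McShane integrable*, with integral $x\in X$, if for every $\varepsilon>0$ there is a gauge $\delta$ such that
$$\Big\|\sum_j\lambda(I_j)f(t_j)-x\Big\|\le\varepsilon$$
for every $\delta$-fine partition. It is *scalarly null* if $x^*f=0$ almost everywhere for each $x^*\in X^*$. A scalarly null function is Pettis integrable, with integral $0$.

Di Piazza and Preiss [7] proved that Pettis and McShane integrability coincide in super-reflexive spaces and in $c_0(\Gamma)$. They asked whether this holds in all weakly compactly generated (WCG) spaces. Deville and Rodríguez [5] proved it for subspaces of Hilbert generated spaces. Avilés, Plebanek and Rodríguez then answered the question negatively, in ZFC.

**Theorem** ([1, Theorems 3.6 and 3.7, Remark 3.8]). *There exist a reflexive, hence WCG, Banach space $X$ and a bounded function $f:[0,1]\to X$ such that:*

1. *for every $x^*\in X^*$, the function $x^*f$ vanishes outside a countable set;*
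2. *$f$ is not McShane integrable.*

The definition in [1] allows disjoint measurable sets in place of intervals. Integrability in that sense implies integrability as defined above, by taking the interiors of the $I_j$. Our proof therefore covers both definitions.

### Previous proofs

The proof in [1] has four stages.

- **(a)** A lemma of Fremlin gives a compact hereditary family of finite subsets of $\mathfrak c$ with arbitrarily large members inside every infinite set. The proof given there, due to López-Abad, uses the Schreier family and the dyadic tree.
- **(b)** This family is pulled back along a partition of $[0,1]$ into $\mathfrak c$ sets of outer measure one. A pigeonhole argument and an inductive selection show that the result is "MC-filling".
- **(c)** An auxiliary integral and the theory of Eberlein compacta turn this family into a counterexample with values in a WCG space $C(K)$.
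- **(d)** The Davis–Figiel–Johnson–Pełczyński theorem [4] gives a reflexive target.

Fabian observed that the family in (a) can be replaced by one arising from an Eberlein compact that is not uniform Eberlein (see the discussion after [1, Theorem 3.5]). He developed this approach in [8]. These are the only proofs known to me; see also the survey [11].

### What is new

The contribution is a proof that needs none of (a)–(d). The new idea is to combine a one-to-one graph of full *planar* outer measure with the finite sets $F$ satisfying $|F|\operatorname{diam}F\le1$. The heights of points taken from different cells of one row of a square grid automatically form such a set. The combinatorial part of the theorem thus becomes a single count (Section 3), which produces the large Riemann sums directly.

The target space is reflexive from the start, and we verify this from the definition. The only facts used without proof are basic properties of Lebesgue measure (including Fubini's theorem), the well-ordering of the continuum, Cousin's lemma and the Hahn–Banach theorem.

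The individual ingredients are classical. Lemma 1 is Sierpiński's construction [12]. The norm is of the type introduced by Baernstein [2] and used by Kutzarova and Troyanski [10] with a family of Benyamini and Starbird [3]; our family is a metric variant of theirs. Reflexivity of such spaces is known [6, Section 5]. The direct proof in Section 4 combines a splitting estimate of the kind found in [6, Section 3] with James's argument for shrinking, boundedly complete bases [9].

## 2. The example

### The space

Call a finite set $F\subset[0,1]$ *admissible* if
$$|F|\cdot\operatorname{diam}F\le1.$$
The empty set, singletons, and subsets of admissible sets are admissible.

Let $c_{00}$ be the space of finitely supported real functions on $[0,1]$, with unit vectors $e_y$. For $x\in c_{00}$, write $|x|(F)=\sum_{y\in F}|x(y)|$ and put
$$\|x\|=\sup\Big\{\Big(\sum_{i=1}^k|x|(F_i)^2\Big)^{1/2}:\ k\ge1,\ F_1,\dots,F_k\text{ pairwise disjoint and admissible}\Big\}.$$
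This is a supremum of seminorms, and $\|x\|_2\le\|x\|\le\|x\|_1$. So it is a norm, and $\|e_y\|=1$. Let $X$ be the completion of $c_{00}$.

### The function

**Lemma 1** (Sierpiński). *There is a set $S\subset[0,1]^2$ of outer area $1$ that meets each horizontal line and each vertical line at most once.*

*Proof.* List the compact subsets of $[0,1]^2$ of positive area as $(K_\alpha)_{\alpha<\mathfrak c}$. A measurable set of positive measure has $\mathfrak c$ points. So, by Fubini's theorem, each $K_\alpha$ has $\mathfrak c$ vertical sections of cardinality $\mathfrak c$. We can therefore choose recursively $(t_\alpha,y_\alpha)\in K_\alpha$ with $t_\alpha\ne t_\beta$ and $y_\alpha\ne y_\beta$ for all $\beta<\alpha$. The set $S$ of these points meets every $K_\alpha$, so it has outer area $1$. ∎

Define $f:[0,1]\to X$ by
$$f(t)=\begin{cases}e_y&\text{if }(t,y)\in S,\\ 0&\text{if there is no such }y.\end{cases}$$
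Then $\|f(t)\|\le1$, and $f$ takes each value $e_y$ at most once.

## 3. Every gauge allows a large Riemann sum

**Lemma 2.** *For every gauge $\delta$, some $\delta$-fine partition gives a Riemann sum of $f$ of norm greater than $1/2$.*

*Proof.* The sets
$$S_n=\{(t,y)\in S:\delta(t)>1/n\}$$
increase to $S$. Outer measure is continuous along increasing sequences, so some $S_n$ has outer area greater than $1/2$.

Divide $[0,1]^2$ into $n^2$ equal square cells. The grid lines have area zero, so more than half of the open cells meet $S_n$. Hence some row contains $k>n/2$ such cells. Choose a point $(t_j,y_j)\in S_n$ in each of them, and let $I_j$ be the closed interval of length $1/n$ below that cell.

The $y_j$ are distinct, there are at most $n$ of them, and they lie in an interval of length $1/n$. So $F=\{y_1,\dots,y_k\}$ is admissible.

Since $t_j\in I_j$ and $\delta(t_j)>1/n$, the pairs $(I_j,t_j)$ are $\delta$-fine. Complete them to a $\delta$-fine partition of $[0,1]$ by Cousin's lemma, and let $\sigma$ be its Riemann sum. All values of $f$ have nonnegative coordinates, so $\sigma(y_j)\ge1/n$ for each $j$. Therefore
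$$\|\sigma\|\ge|\sigma|(F)\ge k/n>1/2.\qquad ∎$$

## 4. The space is reflexive

If $u,v\in c_{00}$ have disjoint supports, then
$$\|u+v\|^2\ge\|u\|^2+\|v\|^2.\tag{1}$$
Indeed, the admissible sets used to compute $\|u\|$ and $\|v\|$ may be taken inside the respective supports, and can then be used together.

For finite $A\subset[0,1]$, let $P_Ax=x1_A$. By (1), both $P_A$ and $\mathrm{Id}-P_A$ extend to contractions on $X$. Limits in $A$ are taken along the finite subsets of $[0,1]$, directed by inclusion.

**Lemma 3.** *For every $x^*\in X^*$ we have $\lim_A\|x^*-x^*P_A\|=0$.*

*Proof.* The quantity
$$r(A)=\|x^*-x^*P_A\|=\sup\{x^*(x):x\in c_{00},\ \|x\|\le1,\ x|_A=0\}$$
decreases as $A$ grows. Suppose that its infimum is positive. Rescale $x^*$ so that the infimum is $1$, and fix $A$ with $r(A)<1.1$.

For every finite set $B$ and every $\eta>0$, there is $x\in c_{00}$ with
$$x|_B=0,\qquad\|x\|\le1,\qquad x^*(x)>0.9,\qquad\|x\|_2\le\eta.\tag{2}$$
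Indeed, since $r\ge1$ on all finite sets, we can successively choose $N$ disjointly supported vectors with the first three properties. Their average keeps these properties and has $\ell_2$-norm at most $N^{-1/2}$, which is at most $\eta$ for large $N$.

Choose $u$ satisfying (2) with $B=A$ and $\eta=0.1$, and let $D$ be its support. An admissible set containing two points $y\ne y'$ has at most $1/|y-y'|$ elements. Since $D$ is finite, there is therefore an $M\ge1$ such that any pairwise disjoint admissible sets, each containing at least two points of $D$, have at most $M$ elements in total. Choose $v$ satisfying (2) with $B=A\cup D$ and $\eta=0.1/M$.

Let $F_1,\dots,F_k$ be pairwise disjoint admissible sets, and put $J=\{i:|F_i\cap D|\ge2\}$. The triangle inequality in $\ell_2$ gives
$$\Big(\sum_{i\in J}|u+v|(F_i)^2\Big)^{1/2}\le\|u\|+M\|v\|_2\le1.1,$$
$$\Big(\sum_{i\notin J}|u+v|(F_i)^2\Big)^{1/2}\le\|u\|_2+\|v\|\le1.1.$$
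The first line holds because those sets contain at most $M$ points altogether. The second holds because each remaining set contains at most one point of $D$.

Hence $\|u+v\|\le1.1\sqrt2$. Since $u+v$ vanishes on $A$,
$$1.8<x^*(u+v)\le r(A)\|u+v\|\le1.21\sqrt2<1.72,$$
a contradiction. ∎

**Lemma 4.** *$X$ is reflexive.*

*Proof.* Let $z\in X^{**}$. Put $x_A=\sum_{y\in A}z(e_y^*)e_y$, where the $e_y^*$ are the coordinate functionals. Then $x^*(x_A)=z(x^*P_A)$ for every $x^*\in X^*$, so $\|x_A\|\le\|z\|$. For $A\subset B$, inequality (1) gives
$$\|x_B-x_A\|^2\le\|x_B\|^2-\|x_A\|^2.$$
Thus the numbers $\|x_A\|$ increase to a finite limit, and the net $(x_A)$ is Cauchy. Let $x\in X$ be its limit. By Lemma 3,
$$x^*(x)=\lim_Az(x^*P_A)=z(x^*)\qquad(x^*\in X^*).$$
So $z$ is the canonical image of $x$. ∎

## 5. Proof of the Theorem

The space $X$ is reflexive by Lemma 4.

Fix $x^*\in X^*$. By Lemma 3, there are finite sets $A_m$ with $|x^*(e_y)|\le1/m$ for $y\notin A_m$. So $x^*(e_y)=0$ for all but countably many $y$. Since $f$ takes each value $e_y$ at most once, $x^*f$ vanishes outside a countable set $\{s_1,s_2,\dots\}$. This proves assertion 1.

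Suppose that $f$ has McShane integral $x$. Given $\varepsilon>0$, any gauge can be decreased so that $\delta(s_m)\le\varepsilon2^{-m}$ for all $m$. In a $\delta$-fine partition, the intervals tagged at the points $s_m$ then have total length at most $2\varepsilon$. Its Riemann sum $\sigma$ therefore satisfies $|x^*(\sigma)|\le2\varepsilon\|x^*\|$. It follows that $x^*(x)=0$. As $x^*$ was arbitrary, $x=0$, which contradicts Lemma 2. This proves assertion 2. ∎

## 6. A by-product

The same count recovers the main combinatorial result of [1], Theorem 3.5 there, which is the outcome of stages (a) and (b). It is not needed above.

A hereditary family of finite sets is *compact* if no infinite set has all its finite subsets in the family. We write $\lambda^*$ for Lebesgue outer measure.

**Proposition.** *There is a compact hereditary family $\mathcal H$ of finite subsets of $[0,1]$ with the following property. For every $0<\theta<1$ and every countable partition $(\Omega_m)$ of $[0,1]$, some $H\in\mathcal H$ satisfies*
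$$\lambda^*\Big(\bigcup\{\Omega_m:\Omega_m\cap H\ne\emptyset\}\Big)>\theta.$$

*Proof.* Let $\pi_1,\pi_2$ be the coordinate projections, which are both one-to-one on $S$. Put
$$\mathcal H=\{\pi_1(G):G\subset S\text{ finite},\ \pi_2(G)\text{ admissible}\}.$$
This family is hereditary. It is compact because any two distinct points bound the size of the members containing them.

Choose $n$ so that $T=S\cap\big((\Omega_1\cup\dots\cup\Omega_n)\times[0,1]\big)$ has outer area greater than $\theta$. For some interval $L$ of length $1/n$, the set $T\cap([0,1]\times L)$ has outer area greater than $\theta/n$.

Form $G$ by choosing one point from each nonempty set $S\cap(\Omega_m\times L)$ with $m\le n$, and let $W$ be the union of the corresponding $\Omega_m$. Then $\pi_2(G)$ is admissible, so $H=\pi_1(G)\in\mathcal H$. Since $T\cap([0,1]\times L)\subset W\times L$, we get $\lambda^*(W)>\theta$. ∎
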